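\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp integrability and the singular set of extremal solutions\\ of fourth order problems and Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp Crandall--Rabinowitz estimate for the system $-\Delta u=\lambda g(v)$, $-\Delta v+\tau v=\lambda f(u)$, which contains the Navier problem for $\Delta^2u-\tau\Delta u=\lambda^2f(u)$. The nonlinearities are convex, may be singular, and satisfy the Crandall--Rabinowitz condition. Let $N_*$ be the real dimension at which the associated homogeneous singular solution becomes stable. We show that stable solutions satisfy $\int_\Omega (f'(u)g'(v))^P\le C|\Omega|$ for all $P<N_*/4$, with $C$ independent of the domain and of its dimension $N$. It follows that the extremal solution is regular for $N<N_*$, a range which is optimal, and that for $N\ge N_*$ its singular set has Hausdorff dimension at most $N-N_*$. For the fourth order MEMS equation $N_*\approx8.199$. The proof uses no monotonicity formula. It rests on a stability inequality weighted by the quotient of the two components of a supersolution of the linearized system.
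\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $\tau\ge0$. We study the system
$$
\left\{\begin{array}{ll}
-\Delta u=\lambda g(v)&\mbox{in }\Omega,\\
-\Delta v+\tau v=\lambda f(u)&\mbox{in }\Omega,\\
u=v=0&\mbox{on }\partial\Omega.
\end{array}\right.\eqno(S_\lambda)
$$
For $g(v)=v$ it is the fourth order problem
$$
\Delta^2u-\tau\Delta u=\lambda^2 f(u)\ \mbox{ in }\Omega,\qquad u=\Delta u=0\ \mbox{ on }\partial\Omega,\eqno(P_\lambda)
$$
and $f(u)=(1-u)^{-2}$ then gives the model of Lin and Yang \cite{LY} for an electrostatically actuated plate (MEMS). Minimal solutions exist for $\lambda$ below a finite value $\lambda^*$, and they increase to the extremal solution $(u^*,v^*)$. One wants to know when this solution is singular, and how large its singular set can be.

For the MEMS problem on a ball, Moradifam \cite{M} proved that $u^*$ is regular if $N\le8$, and singular if $N\ge9$ and $\tau$ is small. The threshold comes from comparing the linearization at the profile $1-c|x|^{4/3}$ with the Hardy--Rellich constant. For a single second order equation, the analogous comparison governs every domain and every dimension. The reason is the $L^p$ estimate for $f'(u)$ of Crandall and Rabinowitz \cite{CR}, whose exponent is exactly the one predicted by the singular solution. Our purpose is to prove such an estimate for $(P_\lambda)$ and $(S_\lambda)$. We work with the following class.

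\begin{definition}
A function $f\in C^2([0,a_f))$, where $0<a_f\le\infty$, is \emph{admissible with index $s$} if $f(0)\ge0$, $f'(0)>0$, $f''\ge0$, and
\[
f(r)\to\infty,\qquad \theta_f(r):=1-\frac{f(r)f''(r)}{f'(r)^2}\to s\in(-1,1]\qquad\mbox{as }r\to a_f .
\]
\end{definition}
For $q>1$ the functions $(1+r)^q$ and $(1-r)^{-q}$ have indices $1/q$ and $-1/q$. The functions $e^r$ and $e^{e^r}$ have index $0$, and $r$ has index $1$. Throughout, $f$ and $g$ are admissible with indices $s$ and $t$, and
\[
s\le t,\qquad s<1,\qquad f(0)+g(0)>0 .
\]
When $\tau=0$ the ordering of the indices is no restriction. Put
\[
m:=\frac{2(1+t)}{1-st},\qquad n:=\frac{2(1+s)}{1-st},
\]
and let $N_*=N_*(s,t)$ be the largest root $d$ of
\begin{equation}\label{crit}
16\,mn(d-m)(d-n)=\big((d-2)^2-(m-n)^2\big)^2 .
\end{equation}
For the MEMS problem, (\ref{crit}) is the case of equality in the comparison used in \cite{M}. For positive powers it is the Joseph--Lundgren curve of Chen, Dupaigne and Ghergu \cite{CDG}. Some values are listed in Table \ref{tab}. We prove the following.
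\begin{enumerate}
\item In every dimension, stable solutions satisfy
\[
\int_\Omega\big(f'(u)g'(v)\big)^P\le C|\Omega|\qquad\mbox{for all }0<P<N_*/4,
\]
where $C$ depends neither on $N$ nor on $\Omega$ (Theorem \ref{main}).
\item If $N<N_*$, the extremal solution is regular (Theorem \ref{reg}). This includes all $N\le9$ whenever $a_f=a_g=\infty$.
\item If $N\ge N_*$, its singular set, boundary points included, has Hausdorff dimension at most $N-N_*$ (Theorem \ref{partial}).
\item For every pair of indices and every $N\ge N_*$, there are nonlinearities with a singular extremal solution on the ball (Theorem \ref{sing}).
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Some critical dimensions, rounded}\label{tab}
\begin{tabular}{cccc}
\hline\hline
$f(u)$&$g(v)$&$(m,n)$&$N_*$\\ \hline
$(1-u)^{-2}$&$v$&$(8/3,2/3)$&$8.20$\\
$e^u$&$v$&$(4,2)$&$12.57$\\
$(1-u)^{-2}$&$e^v$&$(2,1)$&$8.25$\\
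$(1-u)^{-2}$&$(1-v)^{-2}$&$(4/3,4/3)$&$7.93$\\
$e^{e^u}$&$e^v$&$(2,2)$&$10$\\ \hline
\end{tabular}
\end{table}

For the MEMS problem on general domains, regularity was proved for $N\le4$ by Guo and Wei \cite{GW1}. With $\tau=0$ it was extended to $N=5$ in \cite{CEG}, to $N=6$ in \cite{CG} and to $N=7$ in \cite{GW2}. The more recent integral estimates start from the inequality
\begin{equation}\label{old}
\lambda\int_\Omega\sqrt{f'(u)g'(v)}\,\eta^2\le\int_\Omega|\nabla\eta|^2+\frac\tau2\int_\Omega\eta^2,\qquad \eta\in H^1_0(\Omega),
\end{equation}
found for $\tau=0$ by Cowan and Ghoussoub \cite{CG} and by Dupaigne, Farina and Sirakov \cite{DFS}. See \cite{A,DGGW,HHY} for fourth order equations and \cite{DG,DC,H} for systems. When $s\ne t$, inequality (\ref{old}) loses information. For instance, the regularity and partial regularity theorems of Hajlaoui \cite{H} for positive powers involve the largest root of (\ref{crit}) with the term $(m-n)^2$ deleted. For the MEMS problem that root is about $7.57$. Dupaigne, Ghergu, Goubet and Warnault \cite{DGGW} already expected that their exponent for $\Delta^2u=e^u$ was not optimal.

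Sharp results are known for positive powers. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} classified the stable solutions of $\Delta^2u=|u|^{q-1}u$ and estimated the singular set by means of a monotonicity formula. For the Lane--Emden system in $\R^N$, the Joseph--Lundgren curve was shown to be the threshold for radial stable solutions in \cite{CDG}, for asymptotically homogeneous ones in \cite{DGH}, and very recently for all of them by Li, Lu and Zhang \cite{LLZ}. For pure positive powers, statement 2 is thus the counterpart in bounded domains of a known Liouville theorem. Statements 1 and 3 also cover the dimensions in which that Liouville theorem fails, and 1--3 allow negative exponents and nonlinearities without any scaling invariance.

We shall use the notion of stability that is customary for systems \cite{Mo,CDG}.

\begin{definition}
A \emph{classical solution} of $(S_\lambda)$ is a solution with $u,v\in C^2(\Omega)\cap C(\overline\Omega)$, $0\le u<a_f$ and $0\le v<a_g$. It is \emph{stable} if there are positive $\phi,\psi\in C^2(\Omega)$ with
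\begin{equation}\label{stab}
-\Delta\phi\ge\lambda g'(v)\psi,\qquad-\Delta\psi+\tau\psi\ge\lambda f'(u)\phi\qquad\mbox{in }\Omega .
\end{equation}
\end{definition}

The usual derivation of (\ref{old}) from (\ref{stab}) discards the term $|\nabla\log(\psi/\phi)|^2$, which does not vanish on the singular solution when $s\ne t$. We recover it by placing a power of $\psi/\phi$ in the test functions, a different power for each equation. No estimate on $\psi/\phi$ is needed, because this quotient is eliminated at the end by the arithmetic--geometric mean inequality.

\section{The minimal branch}

Write $e_f:=f^2/f'$ and $e_g:=g^2/g'$. The next lemma applies to $g$ as well.

\begin{lemma}\label{elem}
As $r\to a_f$,
\[
\frac{\log f'}{\log f}\to1-s,\qquad\frac{\log e_f}{\log f}\to1+s,\qquad\frac{f}{rf'}\to s^+:=\max(s,0),\qquad\frac{e_f}{\int_0^rf}\to1+s .
\]
In particular $e_f$ and $\int_0^rf$ tend to infinity.
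\end{lemma}
{\bf Proof.} We have $(\log f')'=(1-\theta_f)(\log f)'$, $(f/f')'=\theta_f$ and $e_f'=(1+\theta_f)f$. The first identity gives the first two limits, so $e_f\to\infty$. Since $e_f'\le2f$, also $\int_0^rf\to\infty$, and the last limit follows from l'H\^opital's rule. So does the third if $a_f=\infty$, in which case $s\ge0$. If $a_f<\infty$, then $f/f'$ has a finite limit at $a_f$. This limit is $0$ because $\log f$ is unbounded, and hence $s\le0$. $\Box$

\medskip
Let $\lambda^*$ be the supremum of the $\lambda>0$ for which $(S_\lambda)$ has a classical solution. The following facts are standard (compare \cite{LY,Mo}).

\begin{lemma}\label{branch}
One has $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$ there is a minimal classical solution $(u_\lambda,v_\lambda)$. It is stable, and it increases with $\lambda$.
\end{lemma}
{\bf Proof.} Suppose there is a classical supersolution. Then monotone iteration from $(0,0)$ converges to a solution in $C^2(\overline\Omega)^2$ that lies below every classical supersolution. If $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\partial\Omega$, then $(\eps\zeta,\eps\zeta)$ is a supersolution when $\eps$ and then $\lambda$ are small. A solution of $(S_{\lambda'})$ is a supersolution of $(S_\lambda)$ for $\lambda<\lambda'$. This gives $\lambda^*>0$, existence and monotonicity.

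Both components of a solution are positive by the strong maximum principle. Let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$. Testing with its eigenfunction and using $f(u)\ge f'(0)u$ and $g(v)\ge g'(0)v$, we get $\lambda^2f'(0)g'(0)\le\mu_1(\mu_1+\tau)$.

Finally, let $\lambda<\lambda'<\lambda^*$. By convexity, $\phi=u_{\lambda'}-u_\lambda$ and $\psi=v_{\lambda'}-v_\lambda$ satisfy (\ref{stab}) with strict inequalities. They are therefore positive. $\Box$

\medskip
The extremal solution is $(u^*,v^*):=\lim_{\lambda\nearrow\lambda^*}(u_\lambda,v_\lambda)$. A point of $\overline\Omega$ is \emph{regular} if $\sup u^*<a_f$ and $\sup v^*<a_g$ on some neighborhood of it in $\overline\Omega$. The remaining points form the \emph{singular set} $\Sigma$, which is closed. If $\Sigma=\emptyset$, elliptic estimates show that $(u^*,v^*)$ is a classical solution of $(S_{\lambda^*})$.

\section{A sharp estimate for stable solutions}

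In this section $\Omega$ may be any bounded open set. Let $(u,v)$ be a stable classical solution and let $\phi,\psi$ be as in (\ref{stab}). We write $f,f',g,g'$ for $f(u),f'(u),g(v),g'(v)$, and set
\[
\rho:=\frac\psi\phi,\qquad S:=g'\rho+\frac{f'}\rho,\qquad W:=\sqrt{f'g'}\le\frac S2 .
\]
With $\xi:=\nabla\log(\phi\psi)$ and $\chi:=\nabla\log\rho$, the inequalities (\ref{stab}) give
\begin{equation}\label{div}
\operatorname{div}\xi\le\tau-\lambda S-\tfrac12|\xi|^2-\tfrac12|\chi|^2 .
\end{equation}
Dropping the last term yields $\operatorname{div}(\eta^2\xi)\le(\tau-2\lambda W)\eta^2+2|\nabla\eta|^2$ for $\eta\in C_c^\infty(\Omega)$, which proves (\ref{old}). The next lemma keeps that term.

\begin{lemma}\label{key}
Let $(z,a)$ be $(u,a_f)$ or $(v,a_g)$, and let $0\le\kappa<1$ and $0<r_0<a$. Let $A,Q$ be continuous and piecewise $C^1$ on $[0,a)$. Assume that they vanish on $[0,r_0]$, and that on $(r_0,a)$ we have $A>0$ and
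\begin{equation}\label{ric}
Q'\ge\frac{A'^2}{2A}+\frac{\kappa^2}{1-\kappa^2}\,\frac{(Q-A')^2}{2A}.
\end{equation}
Then
\[
\int_\Omega\rho^\kappa A(z)(\lambda S-\tau)\le\int_\Omega\rho^\kappa Q(z)(-\Delta z).
\]
\end{lemma}
{\bf Proof.} The field $X:=\rho^\kappa\big(A(z)\xi-Q(z)\nabla z\big)$ is Lipschitz and has compact support in $\Omega$, so $\int_\Omega\operatorname{div}X=0$. By (\ref{div}), almost everywhere on $\{z>r_0\}$,
\[
\rho^{-\kappa}\operatorname{div}X\le A(\tau-\lambda S)-Q\Delta z+\mathcal Q,
\]
where
\[
\mathcal Q:=-\tfrac A2|\xi|^2+\xi\cdot(\kappa A\chi+A'\nabla z)-\tfrac A2|\chi|^2-\kappa Q\,\chi\cdot\nabla z-Q'|\nabla z|^2 .
\]
Maximizing first in $\xi$ and then in $\chi$, we find
\begin{align*}
\mathcal Q&\le-\frac{(1-\kappa^2)A}2|\chi|^2+\kappa(A'-Q)\,\chi\cdot\nabla z+\Big(\frac{A'^2}{2A}-Q'\Big)|\nabla z|^2\\
&\le\Big(\frac{\kappa^2(A'-Q)^2}{2(1-\kappa^2)A}+\frac{A'^2}{2A}-Q'\Big)|\nabla z|^2\le0 .
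\end{align*}
Integration gives the result. $\Box$

\medskip
We shall apply the lemma once to $u$ and once to $v$. Put $\delta:=m-n$ and $y:=m+n-2$. From $n=2+sm$ and $m=2+tn$ we get
\begin{equation}\label{ids}
m(1+s)=n(1+t)=y>0,\qquad m(1-s)=2+\delta,\qquad n(1-t)=2-\delta .
\end{equation}
In particular $0\le\delta\le2$. The exponents are supplied by the following algebraic lemma. It is proved in the appendix, together with the inequality $N_*>m+n+2$.

\begin{lemma}\label{expo}
Let $m+n+2<d<N_*$. There are $\kappa_1,\kappa_2\in[0,1)$, $k>2$, $p_1>2s^+$ and $p_2>2t^+$ such that
\begin{equation}\label{E1}
p_1p_2<4,\qquad ky=2(d-2)-(2+\delta)\kappa_2+(2-\delta)\kappa_1,
\end{equation}
and such that, with $\sigma:=\kappa_2-\kappa_1$ and $\alpha(\theta):=\frac k2(1+\theta)+\frac\sigma2(1-\theta)$,
\begin{equation}\label{E2}
(\alpha(s)-p_1)^2<(1-\kappa_1^2)\,p_1(p_1-2s),\qquad(\alpha(t)-p_2)^2<(1-\kappa_2^2)\,p_2(p_2-2t).
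\end{equation}
\end{lemma}

We can now prove our main estimate.

\begin{theorem}\label{main}
Let $0<P<N_*/4$. Every stable classical solution of $(S_\lambda)$, on any bounded open set $\Omega\subset\R^N$ and for any $N\ge1$, satisfies
\[
\int_\Omega\Big(\big(f'(u)g'(v)\big)^P+e_f(u)+e_g(v)\Big)\le C|\Omega| .
\]
The constant $C$ depends only on $f$, $g$, $P$ and an upper bound for $\tau/\lambda$.
\end{theorem}
{\bf Proof.} We may assume $4P>m+n+2$, so that $P>1$. Fix $d\in(4P,N_*)$ and take the exponents of Lemma \ref{expo}.

\medskip\noindent
{\it Step 1: the weights.} For $r\ge K_1$, with $K_1$ close to $a_f$, define
\[
A_1:=e_f^{k/2}(f')^{\sigma/2},\qquad Q_1:=p_1A_1\frac{f'}f .
\]
Then $A_1'=\alpha(\theta_f)A_1f'/f$ and $Q_1'=p_1(\alpha(\theta_f)-\theta_f)A_1(f'/f)^2$. Hence (\ref{ric}) with $\kappa=\kappa_1$ is equivalent to
\[
(\alpha(\theta_f)-p_1)^2\le(1-\kappa_1^2)\,p_1(p_1-2\theta_f).
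\]
By (\ref{E2}) and Lemma \ref{elem}, we can fix $K_1$ so that this inequality and $p_1rf'>2f$ both hold on $[K_1,a_f)$. Then $r_1:=K_1-2f(K_1)/(p_1f'(K_1))$ is positive. On $[0,K_1]$ set
\[
A_1(r):=A_1(K_1)\Big(\frac{(r-r_1)^+}{K_1-r_1}\Big)^2,\qquad Q_1:=A_1' .
\]
Both functions are continuous at $K_1$, and (\ref{ric}) is an equality on $(r_1,K_1)$.

Define $K_2,A_2,Q_2$ in the same way from $g,p_2,\kappa_2$, with the same $k$ and $\sigma$. Note that $rQ_2(r)\ge A_2(r)$ for all $r$. Put
\[
\omega_1:=\rho^{\kappa_1}A_1(u),\quad\omega_2:=\rho^{\kappa_2}A_2(v),\quad E_i:=\omega_iS,\quad J_1:=\rho^{\kappa_1}Q_1(u)\,g,\quad J_2:=\rho^{\kappa_2}Q_2(v)\,f .
\]
Lemma \ref{key} and the equations give
\begin{equation}\label{two}
\int_\Omega E_1\le\int_\Omega J_1+\frac\tau\lambda\int_\Omega\omega_1,\qquad\int_\Omega E_2\le\int_\Omega J_2 .
\end{equation}
Let $\ell:=\sqrt{p_1/p_2}$ and $E:=E_1+\ell^kE_2$. This function is continuous and has compact support in $\Omega$.

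\medskip\noindent
{\it Step 2: the main terms.} On $D:=\{u\ge K_1,\ v\ge K_2\}$ we have
\[
J_1=p_1\omega_1W\Big(\frac{e_g}{e_f}\Big)^{1/2},\qquad J_2=p_2\omega_2W\Big(\frac{e_f}{e_g}\Big)^{1/2},\qquad\frac{\omega_2}{\omega_1}=\Big(\frac{e_g}{e_f}\Big)^{k/2}\Big(\frac{g'\rho^2}{f'}\Big)^{\sigma/2}.
\]
Write $E=x_1+x_2+x_3+x_4$, where
\[
x_1=\omega_1g'\rho,\qquad x_2=\omega_1f'/\rho,\qquad x_3=\ell^k\omega_2g'\rho,\qquad x_4=\ell^k\omega_2f'/\rho .
\]
The numbers $b_\pm:=(2\pm\sigma)/(4k)$ lie in $(0,\frac12)$, and
\[
x_1^{\frac12-b_+}x_2^{\frac12-b_-}x_3^{b_-}x_4^{b_+}=\ell\,\omega_1W\Big(\frac{\omega_2}{\omega_1}\Big)^{1/k}\Big(\frac{g'\rho^2}{f'}\Big)^{-\sigma/(2k)}=\frac{J_1}{\sqrt{p_1p_2}} .
\]
Since $\ell^kJ_1J_2=p_1p_2(x_1x_2x_3x_4)^{1/2}$, it follows that
\[
x_1^{b_+}x_2^{b_-}x_3^{\frac12-b_-}x_4^{\frac12-b_+}=\frac{\ell^kJ_2}{\sqrt{p_1p_2}} .
\]
In each product the exponents add up to $1$. We apply the weighted arithmetic--geometric mean inequality to both and add:
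\begin{equation}\label{amgm}
J_1+\ell^kJ_2\le\frac{\sqrt{p_1p_2}}2\,E\qquad\mbox{on }D .
\end{equation}

\medskip\noindent
{\it Step 3: the remaining terms.} For $|\gamma|\le1$ we have
\begin{equation}\label{Slow}
S\ge\rho^\gamma(g')^{\frac{1+\gamma}2}(f')^{\frac{1-\gamma}2}.
\end{equation}
Let $\Pi:=(f')^{(1+\kappa_2)/2}(g')^{(1-\kappa_1)/2}$. Taking $\gamma=-\kappa_1$ and $\gamma=-\kappa_2$ gives lower bounds that are free of $\rho$:
\begin{equation}\label{Elow}
E_1\ge e_f^{k/2}\,\Pi\ \mbox{ on }\{u\ge K_1\},\qquad E_2\ge e_g^{k/2}\,\Pi\ \mbox{ on }\{v\ge K_2\}.
\end{equation}
Recall that $k>2$, that $f'$ and $g'$ are bounded below by positive constants, and that $e_f$ and $e_g$ blow up at $a_f$ and $a_g$. Hence, for every $\eps>0$,
\begin{equation}\label{lot}
e_f\,(f')^{\frac{1+\kappa_2}2}+e_g\,(g')^{\frac{1-\kappa_1}2}\le\eps E+C_\eps\qquad\mbox{in }\Omega .
\end{equation}
We claim that also
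\begin{equation}\label{err}
J_1,\ J_2\le\eps E+C_\eps\ \mbox{ on }\Omega\setminus D,\qquad\omega_1\le\eps E+C_\eps\ \mbox{ in }\Omega .
\end{equation}
Choose $K'\in(K_1,a_f)$ so that $p_1(e_g/e_f)^{1/2}\le\eps$ whenever $u\ge K'$ and $v\le K_2$. At such points $J_1\le\eps E_1$. At all other points of $\Omega\setminus D$ we have $u\le K'$, and so $Q_1(u)^2\le C_\eps A_1(u)$. There (\ref{Slow}) with $\gamma=\kappa_1$ gives
\[
J_1^2\le C_\eps\,\rho^{2\kappa_1}A_1(u)\,g^2\le C_\eps\,E_1\,e_g\,(g')^{\frac{1-\kappa_1}2}.
\]
Young's inequality and (\ref{lot}), applied with a smaller $\eps$, prove the claim for $J_1$. The same argument treats $J_2$, with the last display replaced by $J_2^2\le C_\eps E_2\,e_f\,(f')^{(1+\kappa_2)/2}$.

Next, $\omega_1\le\eps E_1$ where $S\ge1/\eps$. Where $S<1/\eps$, both $\rho$ and $f'(u)$ are at most $C_\eps$. Since $s<1$, the function $f'$ blows up at $a_f$, so $\omega_1\le C_\eps$ at these points. This proves (\ref{err}).

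We insert (\ref{amgm}) and (\ref{err}) in (\ref{two}). As $p_1p_2<4$, a small $\eps$ gives
\begin{equation}\label{Ebound}
\int_\Omega E\le C|\Omega| .
\end{equation}

\medskip\noindent
{\it Step 4: conclusion.} Let $e:=\max(e_f(u),e_g(v))$. Fix $C_0\ge1$ larger than $e_f$ on $[0,K_1]$ and larger than $e_g$ on $[0,K_2]$. On $\{e\le C_0\}$ the integrand in the theorem is bounded. On $\{e>C_0\}$, (\ref{Elow}) gives $e^{k/2}\Pi\le CE$, and in particular $e\le CE$. On this set Lemma \ref{elem} and (\ref{ids}) give
\[
f'\le C_\eps\, e^{\frac{2+\delta}y+\eps},\qquad g'\le C_\eps\, e^{\frac{2-\delta}y+\eps}.
\]
The exponents of $f'$ and $g'$ in $(f'g')^P/\Pi$ are positive because $P>1$. By (\ref{E1}),
\[
\frac{2+\delta}y\Big(P-\frac{1+\kappa_2}2\Big)+\frac{2-\delta}y\Big(P-\frac{1-\kappa_1}2\Big)=\frac k2-\frac{d-4P}y<\frac k2 .
\]
Taking $\eps$ small, we get $(f'g')^P\le Ce^{k/2}\Pi\le CE$. The theorem now follows from (\ref{Ebound}). $\Box$

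\begin{remark}\rm
The idea of deriving one integral inequality from each equation and combining the two appears in \cite{DFS,DGGW,HHY,H}. Those arguments correspond to $\kappa_1=\kappa_2=0$. For the MEMS problem with $d=8.1$, the appendix gives instead $\kappa_1\approx0.52$, $\kappa_2\approx0.66$, $k\approx7.18$ and $p_1p_2\approx3.84$.
\end{remark}

\section{Regularity of the extremal solution in dimensions $N<N_*$}

In this section and the next, $(u,v)=(u_\lambda,v_\lambda)$ with $\lambda^*/2\le\lambda<\lambda^*$, and constants do not depend on $\lambda$. Fix $b\in(1+s,2)$ and put
\[
F(r):=c_0+\int_0^rf,\qquad G(r):=c_0+\int_0^rg,\qquad w:=\sqrt{F(u)}+\sqrt{G(v)} .
\]
By Lemma \ref{elem} and the inequality $e_g'\le2g$, we can choose $c_0\ge1$ so large that
\begin{equation}\label{FG}
f^2\le bf'F,\qquad g^2\le2g'G .
\end{equation}
The functions $F$ and $G$ blow up at $a_f$ and $a_g$. So a point is regular as soon as $w$ is bounded near it uniformly in $\lambda$.

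\begin{lemma}\label{sub}
We have $-\Delta w\le\lambda Ww$ in $\Omega$, and $W\le Cw^L$ for some $L>0$. Moreover $\|w\|_{L^2(\Omega)}\le C$, and $\|W\|_{L^q(\Omega)}\le C_q$ for $1\le q<N_*/2$.
\end{lemma}
{\bf Proof.} By (\ref{FG}), the functions $\sqrt F$ and $\sqrt G$ are convex, and $fg\le2W\sqrt{FG}$. Therefore
\[
-\Delta w\le\frac{\lambda fg}{2\sqrt F}+\frac{\lambda fg}{2\sqrt G}\le\lambda Ww .
\]
Lemma \ref{elem} gives $W\le Cw^L$ and $w^2\le C(1+e_f+e_g)$. The integral bounds follow from Theorem \ref{main}. $\Box$

\begin{theorem}\label{reg}
If $N<N_*$, the extremal solution of $(S_\lambda)$ is classical.
\end{theorem}
{\bf Proof.} Choose $\max(1,N/2)<q_1<q<N_*/2$, and $2\le j<\infty$ with $1/j\le1/q_1-1/q$. Since $w=2\sqrt{c_0}$ on $\partial\Omega$, the maximum principle and the $L^{q_1}$ estimate for the Dirichlet problem give
\[
\|w\|_\infty\le C+C\|Ww\|_{q_1}\le C+C\|W\|_q\|w\|_j\le C+C\|w\|_\infty^{1-2/j}.
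\]
Hence $w$ is bounded uniformly in $\lambda$, and $\Sigma=\emptyset$. $\Box$

\begin{corollary}
Assume $s\ge0$, which holds whenever $a_f=\infty$. Then the extremal solution is classical for $N\le9$. It is classical for $N=10$ as well, provided $(s,t)\ne(0,0)$.
\end{corollary}
{\bf Proof.} Here $m,n\ge2$. If $m+n\ge8$, then $N_*>10$ by Lemma \ref{root}. Otherwise $m,n\in[2,6]$, and
\[
16\,m(10-m)\,n(10-n)\ge16^3\ge(64-\delta^2)^2 .
\]
Equality throughout forces $m=n=2$, that is, $s=t=0$. By Lemma \ref{root}, $N_*\ge10$, with equality only in that case. $\Box$

\section{The singular set in dimensions $N\ge N_*$}

The passage from an integral bound to partial regularity through a decay lemma follows the scheme of Wang \cite{W}; see also \cite{DG,H}. We arrange it so that it applies up to the boundary and needs no scaling invariance.

Extend $u$ and $v$ by zero, so that $w$ and $W$ are defined on $\R^N$. The function $w$ is Lipschitz and takes its minimum value outside $\Omega$. Hence
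\begin{equation}\label{subR}
-\Delta w\le\lambda Ww\qquad\mbox{in }\mathcal D'(\R^N).
\end{equation}
For $x\in\R^N$ and $0<r\le1$ put
\[
M(x,r):=\Big(r^{-N}\int_{B_r(x)}w^2\Big)^{1/2},\qquad\Theta(x,r):=r^{2-N}\int_{B_{r/2}(x)}W .
\]

\begin{lemma}\label{cacc}
We have
\begin{equation}\label{c1}
r^{2-N}\int_{B_{r/2}(x)}\big(|\nabla w|^2+Ww^2\big)\le CM(x,r)^2
\end{equation}
and
\begin{equation}\label{c2}
r^{2-N}\int_{B_{r/2}(x)}Ww\le C\,\Theta(x,r)^{1/2}M(x,r).
\end{equation}
\end{lemma}
{\bf Proof.} Let $\zeta\in C_c^\infty(B_r(x))$ be a standard cut-off function equal to $1$ on $B_{r/2}(x)$. Set $R:=r^{N-2}M(x,r)^2$ and $I:=\lambda\int fg\,\zeta^2$. Multiplying the first equation by $(f(u)-f(0))\zeta^2$, we get
\[
\int f'|\nabla u|^2\zeta^2\le I+\int\big(F(u)-c_0-f(0)u\big)\Delta(\zeta^2)\le I+CR .
\]
In the same way $\int g'|\nabla v|^2\zeta^2\le I+CR$, since the term containing $\tau$ has a favorable sign.

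Let $w_1:=\sqrt{F(u)}-\sqrt{c_0}$ and $w_2:=\sqrt{G(v)}-\sqrt{c_0}$. By (\ref{FG}),
\begin{equation}\label{c3}
\int|\nabla w_1|^2\zeta^2\le\frac b4I+CR,\qquad\int|\nabla w_2|^2\zeta^2\le\frac12I+CR .
\end{equation}
We use (\ref{old}) with $\eta=w_i\zeta$, together with $\int|\nabla(w_i\zeta)|^2=\int|\nabla w_i|^2\zeta^2-\int w_i^2\zeta\Delta\zeta$. This gives
\[
\lambda\int W\Big(w_1^2+\frac b2w_2^2\Big)\zeta^2\le\frac b2I+CR .
\]
On the other hand, by (\ref{FG}) and because $W$ is bounded wherever $w$ is,
\[
fg\le W\Big(F+\frac b2G\Big)\le(1+\eps)W\Big(w_1^2+\frac b2w_2^2\Big)+C_\eps .
\]
Since $b<2$ and $\int\zeta^2\le R$, we obtain first $I\le CR$ and then $\int Ww^2\zeta^2\le CR$. With (\ref{c3}) this proves (\ref{c1}). The Cauchy--Schwarz inequality then gives (\ref{c2}). $\Box$

\begin{lemma}\label{decay}
For each $\gamma>0$ there are $\vartheta\in(0,\frac14)$ and $\eps_0>0$ such that $\Theta(x,r)\le\eps_0$ implies $M(x,\vartheta r)\le\vartheta^{-\gamma}M(x,r)$.
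\end{lemma}
{\bf Proof.} Fix $\vartheta$, and suppose that the conclusion fails for a sequence of triples $(\lambda,x,r)$ with $\Theta(x,r)\to0$. The functions $w(x+r\,\cdot)/M(x,r)$ have norm $1$ in $L^2(B_1)$, and they are bounded in $H^1(B_{1/2})$ by (\ref{c1}). A subsequence converges in $L^2(B_{1/2})$. By (\ref{subR}) and (\ref{c2}), its limit is nonnegative and subharmonic, hence bounded on $B_{1/4}$ by a dimensional constant. Therefore $\vartheta^{-\gamma}\le C_N$, which is false for small $\vartheta$. $\Box$

\medskip
From now on $\gamma:=2/(3L+4)$, where $L$ is given by Lemma \ref{sub}.

\begin{lemma}\label{epsreg}
There is $r_0>0$ such that, if $r\le r_0$ and $M(x,r)\le r^{-\gamma}$, then $w(x)\le Cr^{-\gamma}$.
\end{lemma}
{\bf Proof.} We split the integral of $W$ according to whether $w>r^{-3\gamma}$ or not. By (\ref{c1}) and $W\le Cw^L$,
\[
\Theta(x,r)\le Cr^{6\gamma}M(x,r)^2+Cr^{2-3\gamma L}\le Cr^{4\gamma}.
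\]
If $r_0$ is small, Lemma \ref{decay} gives $M(x,\vartheta r)\le(\vartheta r)^{-\gamma}$. By induction, $M(x,\varrho)\le\varrho^{-\gamma}$ and $\Theta(x,\varrho)\le C\varrho^{4\gamma}$ for $\varrho=\vartheta^ir$ and all $i\ge0$. Then (\ref{c2}) yields
\[
\varrho^{2-N}\int_{B_\varrho(x)}Ww\le C\varrho^\gamma\qquad\mbox{for all }0<\varrho\le r/2 .
\]
The mean value inequality for (\ref{subR}) now gives
\[
w(x)\le CM(x,r)+C\int_0^{r/2}\varrho^{1-N}\Big(\int_{B_\varrho(x)}Ww\Big)d\varrho\le Cr^{-\gamma}.\qquad\Box
\]

\begin{theorem}\label{partial}
If $N\ge N_*$, the singular set $\Sigma\subset\overline\Omega$ has Hausdorff dimension at most $N-N_*$.
\end{theorem}
{\bf Proof.} Let $1\le q<N_*/2$. By convexity of $f$ and $g$, the function $W$ increases with $\lambda$. By Lemma \ref{sub}, its limit $W^*$ belongs to $L^q_{loc}(\R^N)$. Hence
\begin{equation}\label{good}
\lim_{r\to0}r^{2q-N}\int_{B_r(x_0)}(W^*)^q=0
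\end{equation}
for all $x_0$ outside a set of $\mathcal H^{N-2q}$ measure zero \cite[Section 2.4.3]{EG}.

Let $x_0\in\overline\Omega$ satisfy (\ref{good}). By H\"older's inequality, $\Theta(x_0,r)\to0$ as $r\to0$, uniformly in $\lambda$. We iterate Lemma \ref{decay} with $\gamma/2$ in place of $\gamma$, starting from the $L^2$ bound for $w$. This gives $M(x_0,r)\le C(x_0)\,r^{-\gamma/2}$ for $r\le1$. So for some small $r\le r_0$ independent of $\lambda$, and for all $x\in B_r(x_0)$,
\[
M(x,r)\le2^{N/2}M(x_0,2r)\le r^{-\gamma}.
\]
By Lemma \ref{epsreg}, $x_0$ is regular. Thus $\mathcal H^{N-2q}(\Sigma)=0$, and we let $q\nearrow N_*/2$. $\Box$

\medskip
For the MEMS problem, $(s,t)=(-\frac12,1)$ and $f'g'=2(1-u)^{-3}$. Our results then read as follows.

\begin{corollary}
Let $f(u)=(1-u)^{-2}$ in $(P_\lambda)$, and let $N_*\approx8.199$ be the largest root of
\[
\frac{16}9\Big(d-\frac23\Big)\Big(d-\frac83\Big)=\frac{d^2(d-4)^2}{16}.
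\]
For every $N$, every smooth bounded $\Omega\subset\R^N$ and every $\tau\ge0$, we have $(1-u^*)^{-1}\in L^p(\Omega)$ for all $p<3N_*/4$. The touchdown set $\Sigma$ is empty if $N<N_*$, and has Hausdorff dimension at most $N-N_*$ otherwise.
\end{corollary}

\section{Singular extremal solutions in dimensions $N\ge N_*$}

Let $f_s(r):=(1+sr)^{1/s}$ for $s\ne0$, and $f_0(r):=e^r$. This function is admissible with index $s$. Below, $(\varrho^{-sm}-1)/s$ means $-m\log\varrho$ when $s=0$, and similarly for $t$. The argument follows Brezis and V\'azquez \cite{BV}, with the supersolution used in \cite{CDG}.

\begin{theorem}\label{sing}
Let $N\ge N_*$, let $\Omega$ be the unit ball $B$, and take $\tau=0$, $f=n(N-m)f_s$ and $g=m(N-n)f_t$. Then $\lambda^*=1$ and
\[
u^*=\frac{|x|^{-sm}-1}s,\qquad v^*=\frac{|x|^{-tn}-1}t .
\]
In particular $\Sigma=\{0\}$, and $f'(u^*)g'(v^*)\notin L^{N/4}(B)$.
\end{theorem}
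{\bf Proof.} For $0<\lambda\le1$ let
\[
\varrho:=(\lambda|x|^2+1-\lambda)^{1/2},\qquad U_\lambda:=\frac{\varrho^{-sm}-1}s,\qquad V_\lambda:=\frac{\varrho^{-tn}-1}t .
\]
Since $n=2+sm$,
\[
-\Delta U_\lambda=\lambda m\varrho^{-n}\Big(N-n\frac{\lambda|x|^2}{\varrho^2}\Big)\ge\lambda g(V_\lambda),
\]
and likewise $-\Delta V_\lambda\ge\lambda f(U_\lambda)$. For $\lambda=1$ these are equalities in $B\setminus\{0\}$. Hence $\lambda^*\ge1$. As $\lambda\nearrow1$, the minimal solutions increase to a pair $(\hat u,\hat v)\le(U_1,V_1)$, which solves $(S_1)$ classically in $\overline B\setminus\{0\}$.

By convexity, the nonnegative functions $z_1:=U_1-\hat u$ and $z_2:=V_1-\hat v$ satisfy
\[
-\Delta z_1\le g'(V_1)z_2,\qquad-\Delta z_2\le f'(U_1)z_1 .
\]
Here $g'(V_1)=m(N-n)|x|^{\delta-2}$ and $f'(U_1)=n(N-m)|x|^{-\delta-2}$. Let $h:=((N-2)^2-\delta^2)/4$. Since $N\ge N_*$, Lemma \ref{root} gives $h^2\ge mn(N-m)(N-n)$. It follows that
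\[
\phi:=|x|^{-\frac{N-2-\delta}2},\qquad\psi:=\frac h{m(N-n)}|x|^{-\frac{N-2+\delta}2}
\]
satisfy the reverse inequalities $-\Delta\phi\ge g'(V_1)\psi$ and $-\Delta\psi\ge f'(U_1)\phi$.

From $N>m+n+2$ we get $\frac{N-2-\delta}2>\max(sm,0)$ and $\frac{N-2+\delta}2>\max(tn,0)$. So $z_1/\phi$ and $z_2/\psi$ tend to zero at the origin, and they vanish on $\partial B$. Suppose that $T:=\sup\max(z_1/\phi,z_2/\psi)$ is positive. It is then attained in $B\setminus\{0\}$. But $T\phi-z_1$ and $T\psi-z_2$ are nonnegative, superharmonic in $B\setminus\{0\}$ and positive on $\partial B$. This contradicts the strong maximum principle.

Thus $(\hat u,\hat v)=(U_1,V_1)$. A classical solution with $\lambda>1$ would lie above this pair, which is impossible. Hence $\lambda^*=1$. $\Box$

\begin{remark}\rm
Theorem \ref{sing} shows that the range in Theorem \ref{reg} is optimal for every $(s,t)$. It also shows that Theorem \ref{main} fails at $P=N_*/4$ whenever $N_*$ is an integer. For other values of $N_*$, the exponent is optimal in the following sense. The proofs of Theorems \ref{main} and \ref{sing} apply unchanged to the radial operator $\partial_r^2+\frac{d-1}r\partial_r$ with the measure $r^{d-1}dr$, for real $d$, and we may take $d=N_*$. We do not know whether, in Euclidean domains, the bound $N-N_*$ can always be lowered to $N-\lceil N_*\rceil$.
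\end{remark}

\section{Appendix: the choice of the exponents}

For real $d\ge m+n+2$ put
\[
h:=\frac{(d-2)^2-\delta^2}4>0,\qquad R(d):=\frac{h^2}{mn(d-m)(d-n)} .
\]
In this range, equation (\ref{crit}) reads $R(d)=1$.

\begin{lemma}\label{root}
We have $N_*>m+n+2$. Moreover $R<1$ on $[m+n+2,N_*)$ and $R>1$ on $(N_*,\infty)$.
\end{lemma}
{\bf Proof.} At $d=m+n+2$ we have $h=mn$, so $R=mn/((m+2)(n+2))<1$. Also $R\to\infty$ as $d\to\infty$. Since $4(d-m)(d-n)=(2d-m-n)^2-\delta^2$,
\[
(\log R)'=4\varphi(d-2)-4\varphi(2d-m-n),\qquad\varphi(x):=\frac x{x^2-\delta^2}.
\]
The function $\varphi$ decreases on $(\delta,\infty)$, and $\delta<d-2<2d-m-n$. Hence $R$ is strictly increasing. $\Box$

\medskip\noindent
{\bf Proof of Lemma \ref{expo}.} Put $H:=d-2$, so that $H>m+n>2\ge\delta$ and $4h=H^2-\delta^2$. Define
\[
p_1:=\frac{2h}{m(d-n)},\qquad p_2:=\frac{2h}{n(d-m)},\qquad\kappa_1:=\frac\delta{H-mp_1},\qquad\kappa_2:=\frac\delta{H-np_2},
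\]
and define $k$ by the identity in (\ref{E1}). Then $p_1p_2=4R(d)<4$. Next,
\[
H-mp_1-\delta=(H-\delta)\,\frac{H-m-n+4}{2(d-n)}>0,\qquad H-np_2-\delta=(H-\delta)\,\frac{H-m-n+2(2-\delta)}{2(d-m)}>0 .
\]
Hence $\kappa_1,\kappa_2\in[0,1)$. It follows that $ky\ge2H-4>2y$, that is, $k>2$.

By (\ref{ids}) and the definition of $k$,
\[
m\,\alpha(s)=\frac{ky}2+\frac\sigma2(2+\delta)=H-\delta\kappa_1,\qquad n\,\alpha(t)=\frac{ky}2+\frac\sigma2(2-\delta)=H-\delta\kappa_2 .
\]
Therefore
\begin{equation}\label{a1}
m(\alpha(s)-p_1)=(1-\kappa_1^2)(H-mp_1)>0 .
\end{equation}
Using $H^2-\delta^2=2mp_1(d-n)$ and $n-2=sm$, we also find
\begin{equation}\label{a2}
(1-\kappa_1^2)(H-mp_1)^2=(H-mp_1)^2-\delta^2=m^2p_1(p_1-2s).
\end{equation}
Thus $p_1>2s^+$. Together, (\ref{a1}) and (\ref{a2}) give the first relation in (\ref{E2}) with equality. The same computation, with $(m,s)$ and $(n,t)$ exchanged, gives $p_2>2t^+$, $\alpha(t)>p_2$ and equality in the second relation.

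Finally, keep $\kappa_1,\kappa_2,k$ fixed and increase $p_1$ and $p_2$ slightly. The left-hand sides in (\ref{E2}) decrease, the right-hand sides increase, and $p_1p_2<4$ still holds. $\Box$

\begin{thebibliography}{99}
\bibitem{A} A. Aghajani, Regularity of extremal solutions of semilinear fourth-order elliptic problems with general nonlinearities, arXiv:1512.01526.
\bibitem{BV} H. Brezis and J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic problems, Rev. Mat. Univ. Complut. Madrid 10 (1997), 443--469.
\bibitem{CDG} W. Chen, L. Dupaigne and M. Ghergu, A new critical curve for the Lane--Emden system, arXiv:1302.4685.
\bibitem{CEG} C. Cowan, P. Esposito and N. Ghoussoub, Regularity of extremal solutions in fourth order nonlinear eigenvalue problems on general domains, arXiv:1003.3862.
\bibitem{CG} C. Cowan and N. Ghoussoub, Regularity of semi-stable solutions to fourth order nonlinear eigenvalue problems on general domains, arXiv:1206.3471.
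\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. 58 (1975), 207--218.
\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang and J. Wei, A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem, Adv. Math. 258 (2014), 240--285.
\bibitem{DG} J. D\'avila and O. Goubet, Partial regularity for a Liouville system, Discrete Contin. Dyn. Syst. 34 (2014), 2495--2503.
\bibitem{DC} J. M. do \'O and R. Clemente, On Lane--Emden systems with singular nonlinearities and applications to MEMS, arXiv:1901.02728.
\bibitem{DFS} L. Dupaigne, A. Farina and B. Sirakov, Regularity of the extremal solutions for the Liouville system, arXiv:1207.3703.
\bibitem{DGGW} L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault, The Gel'fand problem for the biharmonic operator, Arch. Ration. Mech. Anal. 208 (2013), 725--752.
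\bibitem{DGH} L. Dupaigne, M. Ghergu and H. Hajlaoui, Asymptotically homogeneous solutions of the supercritical Lane--Emden system, arXiv:2312.07097.
\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.
\bibitem{GW1} Z. Guo and J. Wei, On a fourth order nonlinear elliptic equation with negative exponent, SIAM J. Math. Anal. 40 (2009), 2034--2054.
\bibitem{GW2} Z. Guo and J. Wei, Liouville type results and regularity of the extremal solutions of biharmonic equation with negative exponents, Discrete Contin. Dyn. Syst. 34 (2014), 2561--2580.
\bibitem{H} H. Hajlaoui, On the regularity and partial regularity of extremal solutions of a Lane--Emden system, arXiv:1611.05488.
\bibitem{HHY} H. Hajlaoui, A. Harrabi and D. Ye, On stable solutions of biharmonic problem with polynomial growth, arXiv:1211.2223.
\bibitem{LLZ} K. Li, H. Lu and Z. Zhang, Classification for stable solutions of the H\'enon--Lane--Emden system, arXiv:2612.33227.
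\bibitem{LY} F. Lin and Y. Yang, Nonlinear non-local elliptic equation modelling electrostatic actuation, Proc. R. Soc. A 463 (2007), 1323--1337.
\bibitem{Mo} M. Montenegro, Minimal solutions for a class of elliptic systems, Bull. London Math. Soc. 37 (2005), 405--416.
\bibitem{M} A. Moradifam, On the critical dimension of a fourth order elliptic problem with negative exponent, J. Differential Equations 248 (2010), 594--616.
\bibitem{W} K. Wang, Partial regularity of stable solutions to the supercritical equations and its applications, Nonlinear Anal. 75 (2012), 5238--5260.
\end{thebibliography}

\end{document}
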